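\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cL{{\mathcal L}}
\newcommand\ep{\varepsilon}
\newcommand\inv{{\rm inv}}
\newcommand\klt{{\rm klt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
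\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Plurigenera of algebraic fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Iitaka inequality for klt pairs, over a base of any dimension, to an optimal inequality between plurigenera. It comes from an extension theorem: in sufficiently divisible degrees, every birationally invariant pluricanonical form on a smooth fiber extends to a relative pluricanonical form on the total space. We also determine the forms on a very general fiber which extend to pluricanonical forms, and we prove a sharp product inequality for Iitaka volumes of log canonical pairs.
\end{abstract}
\maketitle

\section{Introduction}

Consider a surjective morphism $p:X\to Y$ with connected fibers between complex projective manifolds, a klt $\bQ$-divisor $\Delta$ on $X$, and a very general fiber $(F,\Delta_F)$. The \emph{Iitaka inequality} reads
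\begin{equation}\label{iitaka}
\kappa(K_X+\Delta)\geq \kappa(K_F+\Delta_F)+\kappa(Y).
\end{equation}
J.~Cao proved it for $\dim Y\leq 2$ in \cite{Cao18}. A proof in all dimensions, which covers the logarithmic and orbifold versions, has recently been given in \cite{Ope26b}.

The inequality \eqref{iitaka} only compares orders of growth. For the plurigenera themselves, the naive bound $P_m(X)\geq P_m(F)P_m(Y)$ fails by arbitrarily large factors, as one sees on quotients of products by finite groups. Our purpose is to show that finite groups account for all of this loss, and to prove the optimal corrected bounds.

\smallskip

From now on $\Delta=\sum\delta_EE$ has simple normal crossing (snc) support and rational coefficients in $[0,1]$. Any log canonical (lc) pair can be brought to this form by a log resolution without changing its plurigenera, and klt pairs can be kept klt. We regard $R_m(X,\Delta):=H^0(X,\lfloor m(K_X+\Delta)\rfloor)$ as a space of rational $m$-canonical forms, and we write $P_m(X,\Delta)$ for its dimension.

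A birational map between two pairs is an \emph{equivalence} if pull-back of forms identifies their spaces $R_m$ for all $m$. By taking powers, it suffices to check this for sufficiently divisible $m$. Let $\Bir(F,\Delta_F)$ be the group of self-equivalences; for $\Delta_F=0$ it is the group of all birational self-maps. Set
$$P_m^{\inv}(F,\Delta_F):=\dim R_m(F,\Delta_F)^{\Bir(F,\Delta_F)}.$$
We say that a fiber $F=X_y$ is \emph{good} if $X$ and all strata of $\Delta$ are smooth over a neighbourhood of $y$, and $\lfloor\Delta_F\rfloor=0$.

We also allow a boundary on the base. An lc $\bQ$-boundary $\Delta_Y$ is \emph{admissible} if
\begin{equation}\label{adm}
A_{Y,\Delta_Y}(\ord_E|_{\bC(Y)})\geq 1-\delta_E\quad\text{for each prime divisor $E\subset X$ with $p(E)\neq Y$,}
\end{equation}
where $A$ denotes the log discrepancy. The divisor $\Delta_Y=0$ is always admissible. So is a reduced snc divisor whose preimage lies in $\lfloor\Delta\rfloor$. So is Campana's orbifold base on a neat model \cite{Cam04}, once the $p$-exceptional divisors are given coefficient one. Throughout the article, $\Delta_Y$ is admissible.

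\begin{theorem}\label{main}
There is an integer $m_0>0$ with the following property. For every good fiber $F$ and every positive multiple $m$ of $m_0$, each $\Bir(F,\Delta_F)$-invariant element of $R_m(F,\Delta_F)$ extends to an element of $H^0(X,m(K_{X/Y}+\Delta))$, and
\begin{equation}\label{mainineq}
P_m(X,\Delta)\ \geq\ P^{\inv}_m(F,\Delta_F)\cdot P_m(Y,\Delta_Y).
\end{equation}
If $K_F+\Delta_F$ is big, then $m_0$ depends only on $\dim F$, on $\vol(K_F+\Delta_F)$ and on a common denominator of the coefficients of $\Delta_F$.
\end{theorem}

Suppose that $\kappa(K_F+\Delta_F)\geq0$. Let $Z_F:=\Proj\bigoplus_m R_m(F,\Delta_F)$, and let $\Gamma$ be the image of $\Bir(F,\Delta_F)$ in $\Aut(Z_F)$. The self-equivalences of a good minimal model are its crepant birational self-maps, so $\Gamma$ is finite by \cite[Thm 1.1]{FG14a}. Hence $P^{\inv}_m\sim P_m/|\Gamma|$ in divisible degrees, and \eqref{mainineq} implies \eqref{iitaka}. If $\Gamma$ is trivial, we get the naive bound in these degrees.

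For a given fibration only a subgroup of $\Gamma$ matters, and it describes the extendable forms exactly.

\begin{theorem}\label{second}
Let $F$ be a very general fiber. Assume that $\kappa(K_F+\Delta_F)\geq0$ and $\kappa(K_Y+\Delta_Y)\geq0$. Then the ratios of restrictions to $F$ of elements of the spaces $R_m(X,\Delta)$ form the field $\bC(Z_F)^G$, for a finite subgroup $G\subset\Aut(Z_F)$. This group is trivial if $K_Y+\Delta_Y$ is big. Moreover:
\begin{enumerate}
\item[\rm(i)] Along sufficiently divisible $m$,
\begin{equation}\label{volineq}
\lim_{m\to\infty}\frac{P_m(X,\Delta)}{P_m(F,\Delta_F)\,P_m(Y,\Delta_Y)}\ \geq\ \frac1{|G|}.
\end{equation}
\item[\rm(ii)] If $\lfloor\Delta_F\rfloor=0$, then $G\subset\Gamma$, and there is an integer $c$ such that for all sufficiently divisible $m$,
\begin{gather}
\operatorname{Im}\big(R_m(X,\Delta)\to R_m(F,\Delta_F)\big)=R_m(F,\Delta_F)^G,\label{image}\\
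P_m(X,\Delta)\ \geq\ \dim R_m(F,\Delta_F)^G\cdot P_{m-c}(Y,\Delta_Y).\label{shift}
\end{gather}
\end{enumerate}
\end{theorem}

Each of the three plurigenera in \eqref{volineq} is asymptotic to $v\,m^\kappa/\kappa!$, where $v$ is the Iitaka volume. So the limit is $+\infty$ if the inequality of Kodaira dimensions is strict, and otherwise \eqref{volineq} is a product inequality for Iitaka volumes. The action of $G$ in \eqref{image} is unambiguous, because two linearizations differ by a character.

When $\kappa(Y)=0$ we can say which groups occur. This applies to K3 surfaces, which are the principal case in \cite{Cao18}.

\begin{corollary}\label{cor}
In Theorem \ref{second}, let $\Delta_Y=0$, $\kappa(Y)=0$ and $\lfloor\Delta_F\rfloor=0$. Suppose that \eqref{iitaka} is an equality. Then $P_m(X,\Delta)=\dim R_m(F,\Delta_F)^G$ for sufficiently divisible $m$, and $G$ is the group of a possibly ramified Galois cover $Y_1\to Y$ with $\kappa(Y_1)=0$. Every such group occurs.

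If $Y$ is a K3 surface, then either $Y_1$ is birational to an abelian surface, or $|G|\leq960$, and the value $960$ occurs. If $Y$ is a K3 surface of Picard number at most $8$, then $G$ is trivial.
\end{corollary}

The examples in the appendix show that these statements are sharp. Equality in \eqref{mainineq} and \eqref{volineq} occurs with any prescribed klt fiber of log general type. The integer $m_0$ must depend on the volume, the shift $c$ cannot be removed, and the extension statements fail for lc fibers. We do not treat K\"ahler manifolds, and we obtain no uniform value of $m_0$ when $K_F+\Delta_F$ is not big.

\smallskip

The closest earlier results are the following. Kawamata \cite{Kaw07} proved \eqref{volineq} when $\Delta=\Delta_Y=0$ and both $F$ and $Y$ are of general type. His formula was studied through Okounkov bodies in \cite{CJPW19}, and \cite{CP} gives a variant for restricted volumes along auxiliary subvarieties. For klt fibers of log general type, Kov\'acs--Patakfalvi \cite{KP17} proved subadditivity with variation, and Fu--Xiao \cite[Thm 1.1]{FX26} constructed analytically a subsystem of $|m(K_{X/Y}+\Delta)|$ which is generically finite on a general fiber. The idea of descending to a family of maximal variation goes back to \cite{Vie83,Kaw85,Kol87}.

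We use two theorems which are at present available as preprints: the existence of good minimal models \cite{Ope26a,HJL26}, and the b-semiampleness of the moduli part \cite{BFMT25}. The first already implies \eqref{iitaka}, so we claim no new proof of that inequality. Neither is needed if $(F,\Delta_F)$ is klt and $K_F+\Delta_F$ is big.

\smallskip

Here is an outline of the argument. If $K_F+\Delta_F$ is big, we map an alteration of $Y$ to a finite cover of the moduli space of stable pairs. On this cover, forms can be prescribed freely on finitely many klt fibers. An invariant form gives a consistent prescription, and a trace brings the resulting section back to $X$.

In general, the canonical bundle formula on the relative canonical model $Z$ need not give a stable family, and it can lose the variation of the fibers. We repair both defects by working on $Z\times\bP^1$. We then show that the identifications along the fibers of the new moduli map come from birational maps. For Theorem \ref{second}, a Jacobian computation shows that the image of the restriction map is a normal ring, and Galois theory identifies it.

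\section{Preparation}

This section collects the results on minimal models and stable families that we use, and introduces a growth condition for relative pluricanonical forms. A divisorial valuation is a positive rational multiple of some $\ord_E$, and log discrepancies are extended homogeneously. The restriction of a divisorial valuation to a subfield containing $\bC$ is trivial or divisorial.

\begin{theorem}[{\cite[Thm 11.1]{Ope26a}, \cite[Thm 1.1]{HJL26}}]\label{gmm}
Let $(X,\Delta)$ be an lc pair, projective over a quasi-projective variety $Y$. If $K_X+\Delta$ is pseudo-effective over $Y$, then $(X,\Delta)$ has a good minimal model over $Y$, and the map to this model extracts no divisor.
\end{theorem}

\begin{theorem}[{\cite[Thm 3.6]{FG14b}, \cite[Thm 1.5]{BFMT25}}]\label{cbf}
Let $(X,\Delta)$ be a projective lc pair and let $g:X\to Z$ be a contraction onto a normal projective variety, with $K_X+\Delta\sim_\bQ g^*D$. On every sufficiently high resolution $\nu:\widetilde Z\to Z$ we have $\nu^*D\sim_\bQ K_{\widetilde Z}+B+M$, where $M$ is semiample, $\nu_*B\geq0$, and
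\begin{equation}\label{discr}
A_{\widetilde Z,B}(v)=\min\{A_{X,\Delta}(w): w\text{ divisorial},\ w|_{\bC(Z)}=v\}
\end{equation}
for each divisorial valuation $v$ of $\bC(Z)$.
\end{theorem}

\begin{theorem}[{\cite[Thm 3.3, Prop 4.4, Thm 4.7]{Amb05}}]\label{ambro}
Let $(X,\Delta)$ be a projective klt pair and let $f:X\to C$ be a contraction onto a smooth curve, with $K_X+\Delta\sim_\bQ f^*K_C$. Then $(X,\Delta)$ becomes a product family after a finite \'etale base change.
\end{theorem}

A flat family $f:(X,\Delta)\to U$ is \emph{locally stable} if $K_{X/U}+\Delta$ is $\bQ$-Cartier and the fibers are slc pairs. It is \emph{stable} if this divisor is also $f$-ample. All our families are projective with connected fibers. Local stability and the divisor $K_{X/U}+\Delta$ are compatible with base change, and the set $U_{\klt}$ of points with klt fiber is open.

Let $U$ be smooth. A \emph{coordinate divisor} at $u\in U$ is the zero set of the product of a system of local coordinates. If $X$ is normal, $\Delta\geq0$ and $K_X+\Delta$ is $\bQ$-Cartier, then by \cite[Thm 4.54, Cor 4.55]{Kol23}, for any coordinate divisor $H$ at $u$,
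\begin{equation}\label{crit}
f\text{ is locally stable near }X_u\iff (X,\Delta+f^*H)\text{ is lc near }X_u.
\end{equation}
A locally stable family over a smooth base with klt generic fiber has normal and klt total space.

\begin{proposition}\label{kltcrit}
Suppose that the conditions in \eqref{crit} hold. Then the fiber over $u$ is klt if and only if each lc center of $(X,\Delta+f^*H)$ which meets $X_u$ contains a component of $X_u$.
\end{proposition}

\begin{proof}
Let $D$ run over the effective Cartier divisors near $X_u$ which contain no component of $X_u$. The slc pair $(X_u,\Delta_u)$ is klt if and only if, for each $D$, the pair $(X_u,\Delta_u+\ep D_u)$ is slc for small $\ep>0$. By \eqref{crit}, this means that no such $D$ contains an lc center of $(X,\Delta+f^*H)$ meeting $X_u$.
\end{proof}

The following is the properness of the moduli stack of stable pairs, combined with the existence of a finite cover of this stack by a scheme.

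\begin{theorem}[{\cite[Thm 4.1, Thm 8.2]{Kol23}, \cite[\S6]{KP17}}]\label{moduli}
Fix $n,N$ and $v$. Consider the stable pairs of dimension $n$ and volume $v$ with coefficients in $\frac1N\bZ$. There are an integer $r$ and a stable family $(\cZ,\cD)\to T$ of such pairs, where $T$ is a finite disjoint union of normal projective varieties, with the following properties. Each isomorphism class occurs over at most $r$ points of $T$. Every stable family of such pairs over a normal variety is, after a finite surjective base change, a pull-back of $(\cZ,\cD)$.
\end{theorem}

\begin{theorem}[{\cite{Fuj18}, \cite[Thm 8.1]{KP17}; see \cite[\S2.5]{PX17}}]\label{pos}
Let $h:(\cZ,\cD)\to T$ be a stable family over a normal projective variety, and set $\cL:=K_{\cZ/T}+\cD$. Then $\cL$ is nef. Suppose that the family has maximal variation and klt general fiber. Then, for sufficiently divisible $m$, the vector bundle $\cE_m:=h_*\cO(m\cL)$ is big: for $A$ ample, some $\operatorname{Sym}^a\cE_m\otimes\cO(-A)$ is generically generated by global sections.
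\end{theorem}

We need a form of this positivity which holds at every klt fiber.

\begin{proposition}\label{interp}
Let $h:(\cZ,\cD)\to T$ be a stable family over a normal projective variety, in which each isomorphism class occurs finitely often. Fix $r\geq1$. Then, for sufficiently divisible $m$, the map
$$H^0(T,\cE_m)\to\bigoplus_{t\in\Sigma}\cE_m\otimes\bC(t)$$
is onto for every set $\Sigma\subset T_{\klt}$ with at most $r$ points.
\end{proposition}

\begin{proof}
Let $V\subset\cZ$ be a subvariety which meets a klt fiber. We claim that $\cL|_V$ is big. After base change to the normalization of $h(V)$, we may assume that $V$ dominates $T$. Let $A$ be ample on $T$. By Theorem \ref{pos}, some $a\cL-h^*A$ with $a>0$ has a section which is nonzero on $V$. Since $\cL+jh^*A$ is ample for large $j$, the claim follows.

The augmented base locus of a nef divisor is the union of the subvarieties on which it is not big. This is Nakamaye's theorem, in the form \cite[Thm 1.4]{Bir17}. Hence this locus avoids $h^{-1}(T_{\klt})$, and some $|m_1\cL|$ embeds $h^{-1}(T_{\klt})$ in a projective space. The closed subschemes $h^{-1}(\Sigma)$ of this space have finitely many Hilbert polynomials, so their Castelnuovo--Mumford regularity is bounded. For $j$ large, independently of $\Sigma$, every section of $jm_1\cL$ on $h^{-1}(\Sigma)$ is therefore a polynomial in global sections of $m_1\cL$.
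\end{proof}

We turn to the growth condition. For a rational $m$-canonical form $\alpha$ and $w=c\cdot\ord_E$, put $\wt_w(\alpha):=c(\ord_E\alpha+m)$. This is the weight function of Kontsevich--Soibelman and Musta\c t\u a--Nicaise \cite{MN15}. By the Hurwitz formula, it is unchanged if we pull $\alpha$ back by a generically finite map and extend $w$. If $w$ has a center on a pair $(X,\Delta)$, then
\begin{equation}\label{weight}
\wt_w(\alpha)=mA_{X,\Delta}(w)+w(\Div\alpha+m\Delta).
\end{equation}

Let $X\to U$ be a fibration and let $K:=\bC(U)$. A rational $m$-canonical form $s$ on the generic fiber $X_K$ and a rational $m$-canonical form $\theta$ on $U$ define a rational $m$-canonical form $s\wedge\theta$ on $X$.

\begin{definition}
The form $s$ is \emph{tempered over $U$} if
$$\wt_w(s\wedge\theta)\geq\wt_{w|_K}(\theta)$$
for every divisorial valuation $w$ of $\bC(X)$ whose restriction to $K$ is nontrivial and has a center on $U$. The choice of $\theta\neq0$ is irrelevant. When $U$ is projective, we simply say \emph{tempered}.
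\end{definition}

Being tempered depends only on the function fields. Tempered forms of a given degree form a vector space. A form is tempered if and only if it is so after a finite extension $K'/K$. By passing to a Galois closure, we see that the trace of a tempered form on $X_{K'}$ is a tempered form on $X_K$.

\begin{proposition}\label{temp}
\begin{enumerate}
\item[\rm(i)] Let $f:(X,\Delta)\to U$ be locally stable, with $U$ smooth, $X$ normal and $m\Delta$ integral. Then $H^0(X,m(K_{X/U}+\Delta))$ consists exactly of the elements of $R_m(X_K,\Delta_K)$ which are tempered over $U$.
\item[\rm(ii)] Let $p:X\to Y$ be a fibration of projective manifolds, and let $\Delta$ be any effective $\bQ$-divisor satisfying \eqref{adm}, with $m\Delta$ integral. If $s\in R_m(X_K,\Delta_K)$ is tempered, then $s\in H^0(X,m(K_{X/Y}+\Delta))$, and $s\wedge\theta\in R_m(X,\Delta)$ for all $\theta\in R_m(Y,\Delta_Y)$.
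\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be tempered, let $E\subset X$ be a vertical prime divisor, and put $v:=\ord_E|_K$. If $\theta$ is a local generator of the $m$-canonical bundle of the smooth base, then $\wt_v(\theta)\geq m$. Hence $\ord_E(s\wedge\theta)\geq0$. This gives one inclusion in (i) and the first assertion in (ii). If $\theta\in R_m(Y,\Delta_Y)$, then \eqref{weight} and \eqref{adm} give $\wt_v(\theta)\geq m(1-\delta_E)$. Hence $\ord_E(s\wedge\theta)\geq-m\delta_E$, and (ii) follows.

For the other inclusion in (i), let $s\in H^0(X,m(K_{X/U}+\Delta))$ and let $w$ be as in the definition. Then $w|_K$ is a multiple of $\ord_P$ for a prime divisor $P$ on a smooth modification $U_1$ of $U$. The pull-back $f_1:(X_1,\Delta_1)\to U_1$ is locally stable, and $s$ is a section of $m(K_{X_1/U_1}+\Delta_1)$. Choose $\theta$ to generate $m(K_{U_1}+P)$ at the generic point of $P$, so that its weight is zero. Over this point, $(X_1,\Delta_1+f_1^*P)$ is lc by \eqref{crit}, and $s\wedge\theta$ is a section of $m(K_{X_1}+\Delta_1+f_1^*P)$. By \eqref{weight}, its weight at $w$ is nonnegative.
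\end{proof}

The last statement of this section is a variant of the Matsusaka--Mumford theorem.

\begin{proposition}\label{mm}
Let $(X_i,\Delta_i)\to C$, $i=1,2$, be locally stable families over a smooth curve, with normal total spaces. Let $\varphi:X_1\dashrightarrow X_2$ be a birational map over $C$ which is an equivalence of the generic fibers. Suppose that $K_{X_2}+\Delta_2$ is semiample over $C$, and that the fiber of $(X_1,\Delta_1)$ over $0\in C$ is klt. Then the fiber of $(X_2,\Delta_2)$ over $0$ is klt, and $\varphi$ is an isomorphism between neighbourhoods of the generic points of $X_{1,0}$ and $X_{2,0}$.
\end{proposition}

\begin{proof}
We work near $0$, with a coordinate $t$. By Proposition \ref{temp}(i), the two families have the same relative log pluricanonical sections. Let $w$ be an lc place of $(X_2,\Delta_2+X_{2,0})$ whose center meets $X_{2,0}$. Choose a section $s$ of a Cartier multiple $m(K_{X_2/C}+\Delta_2)$ which is nonzero at the generic point of this center. Then $s\wedge(dt/t)^{m}$ has weight zero at $w$. Applying \eqref{weight} on $X_1$, we see that $w$ is an lc place of $(X_1,\Delta_1+X_{1,0})$. This pair is plt by inversion of adjunction, so $w$ is a multiple of $\ord_{X_{1,0}}$.

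Every component of $X_{2,0}$ is an lc place. Thus $X_{2,0}$ is irreducible, it defines the same valuation as $X_{1,0}$, and it is the only lc center. Proposition \ref{kltcrit} shows that it is klt.
\end{proof}

\section{Proof of the main theorem}

We prove Theorem \ref{main} in the following more precise form.

\begin{theorem}\label{precise}
There is an integer $m_0$ such that, for every good fiber $F$ and every positive multiple $m$ of $m_0$, each invariant $\sigma\in R_m(F,\Delta_F)$ is the restriction of a tempered element of $R_m(X_K,\Delta_K)$, where $K=\bC(Y)$. If $K_F+\Delta_F$ is big, then $m_0$ depends only on the data listed in Theorem \ref{main}.
\end{theorem}

Theorem \ref{main} follows from this and Proposition \ref{temp}(ii). Indeed, let $s_i$ be tempered forms which restrict to a basis of the invariants. They are linearly independent over $K$. If $\theta_j$ is a basis of $R_m(Y,\Delta_Y)$, the forms $s_i\wedge\theta_j\in R_m(X,\Delta)$ are therefore linearly independent over $\bC$.

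\begin{proof}
Let $Y_0\subset Y$ be the open set of points with good fiber. For $m\Delta_F$ integral, $P_m(X_y,\Delta_y)$ is constant on $Y_0$ by the invariance of log plurigenera \cite[Thm 4.2]{HMX18}. So
$$E_m:=p_*\cO(m(K_{X/Y}+\Delta))|_{Y_0}$$
is a vector bundle which commutes with base change. We may assume that $Y_0\neq\emptyset$, $\dim Y>0$ and $\kappa(K_F+\Delta_F)\geq0$.

\medskip

\emph{Step 1: A locally stable model.}
We construct a generically finite surjection $\tau:Y'\to Y$ from a projective manifold, and a locally stable family $f:(X',\Delta')\to Y'$ with $K_{X'}+\Delta'$ semiample over $Y'$. Its generic fiber will be klt and equivalent to $(X_{K'},\Delta_{K'})$, where $K'=\bC(Y')$. We write
$$E'_m:=f_*\cO(m(K_{X'/Y'}+\Delta')).$$

\emph{Case 1: $K_F+\Delta_F$ is big.} The log canonical models of the fibers \cite{BCHM} form a stable family over an open subset of $Y$. By Theorem \ref{moduli}, there are $\tau$ and a morphism $\mu:Y'\to T$ such that $(X',\Delta'):=\mu^*(\cZ,\cD)$ extends the pull-back of this family. Let $r$ be as in Theorem \ref{moduli}. We choose $m_0$, divisible by $N$, so that for all its multiples $m$ the divisor $m\cL$ is Cartier, $\cE_m$ is a vector bundle commuting with base change, and Proposition \ref{interp} holds for $r$ points on each component of $T$. This choice depends only on $n$, $v$ and $N$.

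\emph{Case 2: $K_F+\Delta_F$ is not big.} Add to $\Delta$ a general ample $\bQ$-divisor $A$ such that $(F,\Delta_F+A_F)$ is a stable klt pair for general $F$. As above, this family has a stable extension over some $Y'$, and the total space is klt. Let $X_1$ be a small $\bQ$-factorialization of it, and let $\Delta_1$ be the closure of $\Delta_{K'}$. Let $(X',\Delta')$ be a good minimal model of $(X_1,\Delta_1)$ over $Y'$. Neither dropping $A$ nor passing to the minimal model lowers log discrepancies. So $f$ is locally stable by \eqref{crit}.

Let $X'\xrightarrow{g}Z\xrightarrow{\pi}Y'$ be the relative canonical model. We have $K_{X'/Y'}+\Delta'\sim_\bQ g^*L$ with $L$ $\pi$-ample.

\begin{claim}\label{c1}
There is an effective $\bQ$-divisor $\Theta$ such that $(Z\times\bP^1,\Theta)\to Y'$ is a stable family, its fibers over $Y'_{\klt}$ are klt, and
$$K_{Z\times\bP^1/Y'}+\Theta\sim_\bQ L\boxtimes\cO_{\bP^1}(1).$$
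\end{claim}

Here and below, $Y'_{\klt}$ refers to $f$. We postpone the proof of the claim. It shows that $\pi$ is flat, with normal fibers over $Y'_{\klt}$. Let $U$ be a smooth variety, possibly a point, and let $U\to Y'$ be a morphism whose image meets $Y'_{\klt}$. Then $X'_U\to Z_U$ is a surjection of normal varieties with connected fibers, hence a contraction. For sufficiently divisible $m$, the sheaf $E'_m\simeq\pi_*\cO(mL)$ is therefore a vector bundle which commutes with all such base changes. This also holds in Case 1.

\medskip

\emph{Step 2: Comparison of the fibers.}
Over $\tau^{-1}(Y_0)$, both $(X',\Delta')$ and the pull-back of $(X,\Delta)$ are locally stable. By Proposition \ref{temp}(i), the birational map $\varphi$ between them identifies
\begin{equation}\label{compare}
E'_m|_{\tau^{-1}(Y_0)}=\tau^*E_m.
\end{equation}
Let $y\in Y_0$, $F=X_y$ and $u\in\tau^{-1}(y)$. Take a smooth curve through $u$ which meets $Y'_{\klt}$ and the open set over which $\varphi$ is birational on fibers. By \eqref{compare} and base change, Proposition \ref{mm} applies over this curve. It shows that $u\in Y'_{\klt}$, and that the identification $R_m(X'_u,\Delta'_u)=R_m(F,\Delta_F)$ given by \eqref{compare} is induced by an equivalence $F\dashrightarrow X'_u$.

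\medskip

\emph{Step 3: Descent.}
We now find a morphism $\mu:Y'\to T$, an integer $r$, and vector bundles $V_m$ on $T$ with $E'_m=\mu^*V_m$, such that the following holds.
\begin{enumerate}
\item[(a)] Global sections of $V_m$ take arbitrary values at any $r$ points of $\mu(Y'_{\klt})$.
\item[(b)] If $u_1,u_2\in Y'_{\klt}$ and $\mu(u_1)=\mu(u_2)$, the resulting identification of $R_m(X'_{u_1},\Delta'_{u_1})$ with $R_m(X'_{u_2},\Delta'_{u_2})$ is induced by an equivalence.
\item[(c)] For $y\in Y_0$, the set $\mu(\tau^{-1}(y))$ has at most $r$ points.
\end{enumerate}

In Case 1 we take $V_m=\cE_m$, and (a) and (b) hold by construction. An equivalence of stable klt pairs is an isomorphism of pairs, since the ring recovers the variety and the poles of the forms recover the boundary. So (c) follows from Step 2.

In Case 2 we apply Theorem \ref{moduli} to the family of Claim \ref{c1}. We replace $Y'$ by a smooth alteration and pull everything back, which does not affect Steps 1 and 2. Then $(Z\times\bP^1,\Theta)=\mu^*(\cZ,\cD)$ for some $\mu:Y'\to T$. We replace $T$ by the Stein factorization of $\mu$. Each isomorphism class still occurs finitely often, and now $\mu_*\cO_{Y'}=\cO_T$. For sufficiently divisible $m$,
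$$\mu^*\cE_m\simeq E'_m\otimes H^0(\bP^1,\cO(m))\simeq (E'_m)^{\oplus(m+1)}.$$
Put $V_m:=\mu_*E'_m$. Then $V_m^{\oplus(m+1)}\simeq\cE_m$, and the natural map $\mu^*V_m\to E'_m$ is an isomorphism. Proposition \ref{interp} gives (a) for $r:=\max(2,\deg\tau)$ and all multiples $m$ of a suitable $m_0$.

By \eqref{compare}, $E'_m$ is trivial on each connected component of the reduced projective scheme $\tau^{-1}(y)$. A section which vanishes at one point of a component thus vanishes on all of it. By (a), $\mu$ contracts each component to a point. There are at most $\deg\tau$ components, so (c) holds. Finally, two points of a fiber of $\mu$ are joined by a chain of curves in that fiber. Hence (b) results from the next claim, whose proof we also postpone.

\begin{claim}\label{c2}
Let $C$ be a smooth projective curve and let $C\to Y'$ be a morphism whose image meets $Y'_{\klt}$. Suppose that $E'_m|_C$ is trivial for all sufficiently divisible $m$. Then $C$ maps into $Y'_{\klt}$, and the identification of any two fibers of $E'_m|_C$ given by the global sections is induced by an equivalence.
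\end{claim}

\emph{Step 4: The trace.}
Let $F=X_y$ be a good fiber and let $\sigma\in R_m(F,\Delta_F)$ be invariant. By \eqref{compare}, $\sigma$ defines a vector in the fiber of $V_m$ at $\mu(u)$, for each $u\in\tau^{-1}(y)$. By Step 2 and (b), two points $u$ with the same image give identifications of this fiber with $R_m(F,\Delta_F)$ which differ by an element of $\Bir(F,\Delta_F)$. So the vector depends only on $\mu(u)$. By (a) and (c), these vectors are the values of a global section of $V_m$. Its pull-back $s'\in H^0(Y',E'_m)$ equals $\sigma$ at every point of $\tau^{-1}(y)$.

The form $s'$ is tempered by Proposition \ref{temp}(i). Hence so is
$$s:=\frac1{\deg\tau}\Tr_{K'/K}(s')\in R_m(X_K,\Delta_K).$$
In particular $s$ is a section of $E_m$ on $Y_0$. At a general point $y_1$, its value is the average of the values of $s'$ on $\tau^{-1}(y_1)$. Since $\tau$ is proper, all these values tend to $\sigma$ as $y_1\to y$. Therefore $s|_F=\sigma$.
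\end{proof}

\begin{remark}\label{two}
In Case 1, let $X_{y_1}$ and $X_{y_2}$ be good fibers whose log canonical models are not isomorphic as pairs. Then the sets $\mu(\tau^{-1}(y_i))$ are disjoint. Using $2r$ points in Proposition \ref{interp}, we can prescribe invariant forms on the two fibers independently.
\end{remark}

It remains to establish the two claims. In the first one, the factor $\bP^1$ provides enough room to choose a single representative of the moduli part which is mild on all fibers.

\begin{proof}[Proof of Claim \ref{c1}]
Apply Theorem \ref{cbf} to $g$ and $D=L+\pi^*K_{Y'}$. Put $j:=\dim Z+2$, and choose $a\geq j$ such that $aM$ is Cartier and free. Fix $(z,t)\in\widetilde Z\times\bP^1$. For a section of $aM\boxtimes\cO(3a)$, vanishing to order at least $j$ at $t$ along $\{z\}\times\bP^1$ imposes $j$ independent linear conditions. Since $\dim(\widetilde Z\times\bP^1)<j$, a general section does this at no point. Let $P$ be $1/a$ times its divisor. Then $P$ contains no line $\{z\}\times\bP^1$, and its restriction to each such line has coefficients at most $(j-1)/a<1$. Moreover
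$$K_{\widetilde Z\times\bP^1}+B\times\bP^1+P\sim_\bQ\nu^*D\boxtimes\cO(1).$$
Let $\Theta$ be the push-forward of $B\times\bP^1+P$ to $Z\times\bP^1$. It is effective, it lies in the required class, and $B\times\bP^1+P$ is its crepant pull-back.

Let $H$ be a coordinate divisor at $u\in Y'$. We work over a neighbourhood of $u$, and we also write $H$ for its pull-backs. Since $(X',\Delta'+H)$ is lc, \eqref{discr} shows that $(\widetilde Z,B+H)$ has nonnegative log discrepancies. Let $(\widehat Z,\widehat B)$ be a crepant log resolution of this pair, and let $\widehat P$ be the pull-back of $P$. For small $\ep>0$, the family
$$(\widehat Z\times\bP^1,(1+\ep)\widehat P)\to\widehat Z$$
is locally stable. The divisor $\widehat B$ has snc support and coefficients at most one. By \eqref{crit}, the pair $(\widehat Z\times\bP^1,\widehat B\times\bP^1+(1+\ep)\widehat P)$ has nonnegative log discrepancies.

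This has two consequences. First, $(Z\times\bP^1,\Theta+H)$ is lc, so our family is stable by \eqref{crit}. Second, every lc place $w$ of this pair satisfies $w(\widehat P)=0$, and is therefore an lc place of $(\widehat Z\times\bP^1,\widehat B\times\bP^1)$. By \eqref{discr}, its center on $Z\times\bP^1$ is $g(V)\times\bP^1$ for an lc center $V$ of $(X',\Delta'+H)$. If $u\in Y'_{\klt}$ and $V$ meets $X'_u$, then $V\supset X'_u$ by Proposition \ref{kltcrit}. So $g(V)\times\bP^1$ contains $Z_u\times\bP^1$. By the same proposition, the fiber over $u$ is klt.
\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
The multiplication maps between the trivial bundles $E'_m|_C$ are constant. Hence $Z_C=Z_0\times C$, and $L$ is $\bQ$-linearly equivalent to a pull-back from $Z_0$. Let $k:=\bC(Z_0)$, and let $(X_k,\Delta_k)$ be the generic fiber of $(X'_C,\Delta'_C)\to Z_0$. It is a klt pair with a contraction onto $C_k$, and $K_{X_k/C_k}+\Delta_k\sim_\bQ0$. Fix a general point $c_0\in C$. Let $(F_0,\Delta_0)$ be the fiber of $(X'_C,\Delta'_C)$ over $c_0$, and let $(\Phi,\Delta_\Phi)$ be the generic fiber of $(F_0,\Delta_0)\to Z_0$.

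We apply Theorem \ref{ambro} over $\bar k$, which is abstractly isomorphic to $\bC$. Every finite \'etale cover of $C_{\bar k}$ comes from one of $C$ \cite[X, 1.8]{SGA1}. We obtain a connected \'etale cover $(C_1,c_1)\to(C,c_0)$ and an isomorphism of families over $C_1$,
$$\psi:(\Phi,\Delta_\Phi)\times C_1\to(X_k,\Delta_k)\times_CC_1,$$
defined over a finite Galois extension $k'/k$, say of degree $d$. We may assume that $\psi$ is the identity over $c_1$.

We next descend $\psi$ to $k$. For $\gamma\in\Gal(k'/k)$, the composite $\psi^{-1}\circ{}^\gamma\psi$ is a pointed morphism from $(C_1)_{k'}$ to $\Aut(\Phi,\Delta_\Phi)$. As the curve is complete, this morphism takes values in the largest abelian subvariety $A$ of the identity component. It corresponds to some $a_\gamma\in\Hom_{k'}(J,A)$, where $J$ is the Jacobian of $C_1$. The $a_\gamma$ form a cocycle, whose class is killed by $d$. Write $da_\gamma={}^\gamma b-b$ with $b\in\Hom_{k'}(J,A)$.

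Pull back multiplication by $d$ on $J$ along the Abel map $(C_1,c_1)\to(J,0)$. Let $C_2$ be the component through $c_2:=(c_1,0)$, and let $\iota:C_2\to J$ be the second projection. On $C_2$ the cocycle becomes $({}^\gamma b-b)\circ\iota$. Hence $\psi\circ(b\circ\iota)^{-1}$ is Galois invariant, and it is the identity over $c_2$. Spreading it out, we obtain a birational map
$$\psi_2:F_0\times C_2\dashrightarrow X'_{C_2}$$
which is an isomorphism of pairs over $W\times C_2$, for a dense open set $W\subset Z_0$.

Let $s\in H^0(C,E'_m|_C)$. Over $W\times C_2$, the form $\psi_2^*s$ is a section of the pull-back of $m(K_{F_0}+\Delta_0)$. Since $C_2$ is complete, it is constant along $C_2$, so it equals $s|_{F_0}$. The forms $s$ generate $E'_m|_C$, and their restrictions fill $R_m(F_0,\Delta_0)$. Thus $\psi_2$ is an equivalence of the generic fibers over $C_2$. By Proposition \ref{mm}, each fiber $X'_c$ is klt, and $\psi_2$ restricts to a birational map $F_0\dashrightarrow X'_c$. This map pulls $s|_{X'_c}$ back to $s|_{F_0}$ for all $s$. By base change it is an equivalence, and the claim follows.
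\end{proof}

\section{The image of the restriction map}

\begin{proof}[Proof of Theorem \ref{second}]
Fix a nonzero form $\theta\in R_b(Y,\Delta_Y)$, with $b\Delta$ integral. We may assume that it has neither zero nor pole at $y=p(F)$. Let $Q_F$ be the field of ratios in the statement. If $\lfloor\Delta_F\rfloor=0$, multiplying the forms of Theorem \ref{precise} by powers of $\theta$ gives $Q_F\supset\bC(Z_F)^\Gamma$. So the inclusion $G\subset\Gamma$ will follow from the existence of $G$.

The other assertions involve only the graded $\cO_Y$-algebra $\bigoplus p_*\cO(m(K_X+\Delta))$ in divisible degrees. By Proposition \ref{reduction} in the appendix, \emph{we may assume that $K_F+\Delta_F$ is big}. We write $n:=\dim F$, $L:=K_X+\Delta$, $R_m:=R_m(X,\Delta)$ and $K:=\bC(Y)$.

\medskip

\emph{Step 1: The group $G$ and the inequality \eqref{volineq}.}
Multiply the horizontal part of $\Delta$ by $1-\ep$, for a small rational $\ep>0$. Then $F$ is a good fiber, $K_F+(1-\ep)\Delta_F$ is big, and $\Delta_Y$ remains admissible. The group $\Gamma_\ep:=\Bir(F,(1-\ep)\Delta_F)$ is finite, and as above $Q_F\supset\bC(F)^{\Gamma_\ep}$. Hence $Q_F=\bC(F)^G$, where $G$ is contained in $\Gamma_\ep$ for every small $\ep$.

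Let $\gamma\in G$ and $s\in R_a(F,\Delta_F)$, and fix a nonzero $t\in R_{a'}(F,(1-\ep)\Delta_F)$ with $a'>0$. For each $j$, the product $s^jt$ lies in $R_{ja+a'}(F,(1-\ep_j)\Delta_F)$ for some $\ep_j\in(0,\ep]$. So $(\gamma^*s)^j\gamma^*t\in R_{ja+a'}(F,\Delta_F)$. Letting $j\to\infty$, we get $\gamma^*s\in R_a(F,\Delta_F)$. Thus $G\subset\Bir(F,\Delta_F)$, and $G$ acts on $Z_F$.

Let $e:=[\Gamma_\ep:G]$. For some sufficiently divisible $c$, there are $t_1,\dots,t_e\in R_c$ whose restrictions to $F$ are linearly independent over $\bC(F)^{\Gamma_\ep}$. Choose tempered forms $s_i$ which restrict to a basis of $R_{m-c}(F,(1-\ep)\Delta_F)^{\Gamma_\ep}$. The products $t_ls_i$ are linearly independent on $F$, hence linearly independent over $K$. Multiplying them by a basis of $R_{m-c}(Y,\Delta_Y)$, we find
$$P_m(X,\Delta)\geq e\cdot P^{\inv}_{m-c}(F,(1-\ep)\Delta_F)\cdot P_{m-c}(Y,\Delta_Y).$$
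The limit in \eqref{volineq} is therefore at least
$$\frac1{|G|}\cdot\frac{\vol(K_F+(1-\ep)\Delta_F)}{\vol(K_F+\Delta_F)},$$
and (i) follows as $\ep\to0$.

Let $Q\subset\bC(X)$ be the field of ratios of elements of the spaces $R_m$. It is the function field of the base of the Iitaka fibration, so it is algebraically closed in $\bC(X)$. Since $Q_F$ has transcendence degree $n$, the field $\bC(X)$ is algebraic over $KQ$. If $K_Y+\Delta_Y$ is big, then $K\subset Q$ by Proposition \ref{temp}(ii). In that case $Q=\bC(X)$ and $G$ is trivial.

\medskip

\emph{Step 2: The fields $Q$ and $K$ are linearly disjoint over $k:=Q\cap K$.}
Choose $\phi_1,\dots,\phi_n\in Q$ forming a transcendence basis of $\bC(X)$ over $K$. Let $\partial_1,\dots,\partial_n$ be the $K$-derivations of $\bC(X)$ with $\partial_i\phi_j=\delta_{ij}$. Their common kernel is $K$, because $p$ has connected fibers. We show that they preserve $Q$.

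Let $\psi_i=s_i/s_0$ for $1\leq i\leq n$, where $s_0,\dots,s_n\in R_a$ and $aL$ is integral. Each $s_0^2\,d\psi_i$ is a holomorphic $1$-form with values in $2aL$. Consider
$$J(\psi):=(s_0^{2n}\,d\psi_1\wedge\dots\wedge d\psi_n)^{\otimes b}\wedge\theta.$$
It is a rational section of $2nabL+bK_X$, with no pole along horizontal divisors.

Let $E$ be a vertical prime divisor. Then $v:=\ord_E|_K$ is a multiple of $\ord_P$, for a prime divisor $P$ on a smooth model $Y_1$ of $Y$. Write $\theta=h\,\omega^{\otimes b}$, where $\omega$ generates $K_{Y_1}+P$ at the generic point of $P$. By \eqref{weight} and \eqref{adm}, $v(h)=\wt_v(\theta)\geq b(1-\delta_E)$. The pull-back of the logarithmic form $\omega$ has at most a simple pole along $E$. So the order of $J(\psi)$ along $E$ is at least $-b\delta_E$. This proves that $J(\psi)\in R_{2nab+b}$.

Now let $\chi\in Q$. Let $\psi$ be obtained from $\phi$ by replacing $\phi_i$ with $\chi$, and use one denominator $s_0$ for all these functions. Then $(\partial_i\chi)^b=J(\psi)/J(\phi)\in Q$, and hence $\partial_i\chi\in Q$.

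We conclude by a classical argument of differential algebra. Suppose that some $h_j\in K$ are linearly independent over $k$ but not over $Q$. Take a shortest relation $\sum\chi_jh_j=0$, with $\chi_j\in Q$ and $\chi_1=1$. Applying $\partial_i$ gives a shorter relation, so all $\partial_i\chi_j$ vanish. Then $\chi_j\in k$ for all $j$, a contradiction.

\medskip

\emph{Step 3: The image of the restriction map is normal.}
From now on $\lfloor\Delta_F\rfloor=0$. Let $S$ be a projective model of $k$. We blow up $X$ over a proper closed subset of $Y$, giving coefficient one to the exceptional divisors, so that the induced map $q:X\to S$ is a morphism. Let $D$ be the pull-back of a hyperplane section of $S$, with $D=0$ if $S$ is a point. Since $k\subset Q$, we have $aL\sim D+D'$ for some $a>0$ and some $D'\geq0$.

For small $\delta>0$, the pair $(X,\Delta+\delta D')$ has klt general fiber, and
$$K_X+\Delta+\delta D'\sim_\bQ(1+a\delta)L-\delta D.$$
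Apply Theorem \ref{precise} to a log resolution of this pair, whose boundary is the positive horizontal part of the crepant pull-back. In divisible degrees, the invariants of a finite group have no common zero on the canonical model of the fiber. Multiply their tempered extensions by a power of $\theta$, and use Proposition \ref{temp}(ii) for $\Delta+\delta D'$. For some sufficiently divisible $m_1$, we obtain sections
$$u_1,\dots,u_l\in H^0(X,m_1L-D)\subset R_{m_1}$$
without common zero on the canonical model of a general fiber, hence on that of the generic fiber. In the rest of this step all degrees are multiples of $m_1$. The ring $R_K:=\bigoplus R_m(X_K,\Delta_K)$ is then a finite module over $K[u_1,\dots,u_l]$.

Let $X_\eta$ be the generic fiber of $q$, and let
$$N:=\bigoplus H^0(X_\eta,mL)\subset R_K.$$
This is a normal $k$-algebra containing $\bigoplus R_m$. The space $N_m$ is spanned over $k$ by $H^0(X,mL+jD)$ for large $j$. Multiplication by $u_1^j$ sends the latter space into $R_{m+jm_1}$, so the ratios of elements of $N_m$ lie in $Q$. By Step 2, the $K$-span $KN\subset R_K$ is isomorphic to $K\otimes_kN$. Since $K/k$ is separable, $KN$ is normal.

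As a submodule of $R_K$, the $K[u_1,\dots,u_l]$-module $KN$ is finitely generated. We can take generators $t_i\in H^0(X,a_iL+jD)$, with $j$ fixed. The product of $t_i$ with a monomial of degree at least $j$ in $u_1,\dots,u_l$ belongs to $\bigoplus R_m$. Hence $KN_m=KR_m$ for all large $m$. A suitable Veronese subring of $\bigoplus KR_m$ is therefore a finitely generated normal $K$-algebra.

In characteristic zero this algebra is geometrically normal, so it spreads out over an open subset of $Y$ to a family of normal algebras. For very general $y$, the fiber of this family embeds in $\bigoplus R_m(F,\Delta_F)$ and equals the image $I$ of the restriction map. Indeed, this holds on a dense open set in each degree. Thus $I$ is normal in sufficiently divisible degrees.

\medskip

\emph{Step 4: End of the proof.}
Let $R_F$ be a sufficiently divisible Veronese subring of $\bigoplus R_m(F,\Delta_F)$, and let $\Gamma_0:=\Bir(F,\Delta_F)$. By Theorem \ref{precise},
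$$R_F^{\Gamma_0}\subset I\subset R_F.$$
By Galois theory, the fraction field of $I$ is that of $R_F^{G'}$ for some subgroup $G'\subset\Gamma_0$. The ring $R_F^{G'}$ is integral over the normal ring $I$, so the two coincide. Taking fractions of degree zero gives $G'=G$. This proves \eqref{image}.

We may assume that $R_F^{\Gamma_0}$ is generated in its lowest positive degree. Since $I$ is a finite module over it, there is $c$ with $I_m=I_c\cdot R_{m-c}(F,\Delta_F)^{\Gamma_0}$ for all $m\geq c$ in these degrees. So $I_m$ has a basis of the form $(t_is_i)|_F$, with $t_i\in R_c$ and $s_i$ tempered of degree $m-c$. Multiplying the $t_is_i$ by a basis of $R_{m-c}(Y,\Delta_Y)$ gives \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We again assume that $K_F+\Delta_F$ is big, and we keep the notation above. Both $Q$ and $Q_F$ have transcendence degree $n$, so $F$ dominates the base of the Iitaka fibration of $L$. The restriction maps $R_m\to R_m(F,\Delta_F)$ are therefore injective, and \eqref{image} gives the formula for $P_m(X,\Delta)$.

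By this injectivity and Remark \ref{two}, all good fibers have the same log canonical model $(Z_0,\Delta_0)$. So the morphism $\mu$ of Section 3 is constant, and the log canonical model of the generic fiber is a twisted form of $(Z_0,\Delta_0)$. It is given by a homomorphism from $\Gal(\bar K/K)$ to the finite group $\Aut(Z_0,\Delta_0)$. Let $H$ be its image, and let $Y_1$ be a smooth projective equivariant model of the corresponding $H$-cover of $Y$. Then $X$ is birational to $(Z_0\times Y_1)/H$.

The elements of $R_m(Z_0,\Delta_0)^H$ define forms on $X_K$. They are tempered, by Proposition \ref{temp}(i) applied to $Z_0\times Y_1\to Y_1$. Hence $Q\supset\bC(Z_0)^H$. The general fiber of $X\dashrightarrow Z_0/H$ is birational to the irreducible variety $Y_1$, so this map is the Iitaka fibration of $L$. It follows that $G=H$ and $\kappa(Y_1)\leq0$. Since $\kappa(Y_1)\geq\kappa(Y)$, we get $\kappa(Y_1)=0$. Example \ref{equality} shows that all such groups occur.

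Let $Y$ be a K3 surface. The minimal model $Y_2$ of $Y_1$ has a nonzero $G$-invariant holomorphic $2$-form, so it is an abelian surface or a K3 surface. A finite symplectic group of automorphisms of a K3 surface has order at most $960$, and this order is attained on a quartic surface \cite{Muk88}. If $G$ is nontrivial, then $H^2(Y_2,\bQ)^G$ has dimension at most $14$. For K3 surfaces this is in \cite{Nik79}, and abelian surfaces have $b_2=6$. This space contains an ample class and, orthogonal to it, the pull-back of the transcendental lattice of $Y$. That lattice thus has rank at most $13$, and the Picard number of $Y$ is at least $9$.
\end{proof}

\section{Appendix}

We first prove the reduction used in Section 4. It is the usual application of the canonical bundle formula, together with a check of admissibility.

\begin{proposition}\label{reduction}
Suppose that $\kappa(K_F+\Delta_F)\geq0$ for a very general fiber $F$. There are a fibration $\widehat p:\widehat X\to Y$ from a projective manifold and an snc $\bQ$-boundary $\widehat\Delta$ such that $K_{\widehat X}+\widehat\Delta$ is big over $Y$, the divisor $\Delta_Y$ is admissible for $(\widehat X,\widehat\Delta)$, and
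$$\bigoplus p_*\cO(m(K_X+\Delta))\simeq\bigoplus\widehat p_*\cO(m(K_{\widehat X}+\widehat\Delta))$$
as graded $\cO_Y$-algebras in sufficiently divisible degrees. If the general fiber of $(X,\Delta)$ is klt, so is that of $(\widehat X,\widehat\Delta)$.
\end{proposition}

\begin{proof}
Let $(X_1,\Delta_1)$ be a good minimal model of $(X,\Delta)$ over $Y$, and let $g:X_1\to Z$ be its relative canonical model. Apply Theorem \ref{cbf}, and take for $\widehat X$ a resolution $\widetilde Z$ on which $B$ and the exceptional locus together have snc support. Let $M'$ be $1/j$ times a general member of $|jM|$, for a large and divisible $j$. We obtain $\widehat\Delta$ from $B+M'$ by raising the coefficients of the vertical $\nu$-exceptional divisors to one, and all remaining negative coefficients to zero. This adds an effective exceptional divisor, so the algebra is unchanged and $K_{\widehat X}+\widehat\Delta$ is big over $Y$. The klt assertion follows from \eqref{discr}.

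Condition \eqref{adm} holds for divisors of coefficient one, because $(Y,\Delta_Y)$ is lc. Let $P$ be a vertical prime divisor which is not $\nu$-exceptional. Some prime divisor $E\subset X_1$ dominates $\nu(P)$, and $E$ is also a divisor on $X$. Write $\ord_E|_{\bC(Z)}=e\ord_P$. By \eqref{discr} and \eqref{adm},
$$1-\operatorname{coeff}_P\widehat\Delta\leq A_{\widetilde Z,B}(\ord_P)\leq\frac{1-\delta_E}{e}\leq A_{Y,\Delta_Y}(\ord_P|_{\bC(Y)}).$$
Hence $\Delta_Y$ is admissible.
\end{proof}

We end with the examples announced in the introduction. In all of them $\Delta_Y=0$.

\begin{example}[Equality]\label{equality}
Let $(F,\Delta_F)$ be a klt pair of log general type, and let $G\subset\Bir(F,\Delta_F)$ be a subgroup. After an equivalence, the pair is log smooth and $G$ acts regularly. Let $G$ act faithfully on a projective manifold $Y_1$ with $\kappa(Y_1)=\kappa(Y_1/G)=0$. For instance, $G$ can permute the factors of $A^{|G|}$, where $A$ is an abelian surface; this action preserves the volume form.

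Let $X\to Y$ be a resolution of $(F\times Y_1)/G\to Y_1/G$ which leaves the generic fiber unchanged, with the horizontal boundary $\Delta$ induced by $\Delta_F$. For sufficiently divisible $m$, pull-back embeds $R_m(X,\Delta)$ in
$$\big(R_m(F,\Delta_F)\otimes R_m(Y_1,0)\big)^G=R_m(F,\Delta_F)^G.$$
The embedding is onto by Proposition \ref{temp}, since constant forms are tempered. Thus $G$ is the group of Theorem \ref{second}, and \eqref{volineq} is an equality. For $G=\Bir(F,\Delta_F)$, so is \eqref{mainineq}. Taking the product of $X$ and $Y$ with a manifold of general type gives examples with any $\kappa(Y)\geq0$. Every finite group $G$ can be used here, since it acts faithfully on a power of a curve of genus two.
\end{example}

\begin{example}[The integer $m_0$ depends on the volume]\label{volume}
Let $Y$ be an elliptic curve and let $X=Y\times Y$. Put $C=\{0\}\times Y$, $D=Y\times\{0\}$ and $\Delta=\frac12(C+D)$. Let $p(a,b)=a+nb$ with $n\geq2$. The second projection identifies the fiber over $y$ with $Y$, and $\Delta_F$ is supported on $\{0\}\cup\{nb=y\}$. An automorphism of this pair preserves the coset $\{nb=y\}$ and fixes $0$, so it fixes $y$. It is trivial if $y$ is not torsion. For even $m$ we have $P_m(X,\Delta)=m^2/4$ and $P^{\inv}_m(F,\Delta_F)=m(n^2+1)/2$. So \eqref{mainineq} requires
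$$m\geq2(n^2+1)=4\vol(K_F+\Delta_F).$$
\end{example}

\begin{example}[Extension fails for lc fibers]
In Example \ref{volume}, blow up the origin and take $\Delta=C'+\frac12D'$, where $C'$ and $D'$ are the strict transforms. The groups $\Bir(F,\Delta_F)$ and $G$ are still trivial. For even $m$, the bundle $m(K_X+\Delta)$ is trivial on $C'$, so its global sections span at most a line on the set $C'\cap F$ of $n^2$ points. But $R_m(F,\Delta_F)$ separates these points for large $m$. Thus both the extension in Theorem \ref{main} and the equality \eqref{image} fail.
\end{example}

\begin{example}[The shift $c$ is needed]
Let $C$ be a curve of genus two. Let $X\to Y$ be a resolution of the projection $C^3/\iota\to C^2/\iota$, where $\iota$ is the diagonal hyperelliptic involution. Both quotients have canonical singularities. The base is of general type, so $G$ is trivial. For even $m$, the involution has trace $3$ on $H^0(C,mK_C)$, which has dimension $d=2m-1$. Hence, for even $m\geq4$,
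$$P_m(X)=\frac{d^3+27}{2}<d\cdot\frac{d^2+9}{2}=P_m(F)P_m(Y).$$
\end{example}

\end{document}
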